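\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cG{{\mathcal G}}
\def\ux{{\underline x}}
\def\uy{{\underline y}}
\def\bd{\partial}
\def\step#1{\medskip\noindent\textit{#1:}\ }
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\title{Inverse limits as Lipschitz attractors in parameterized families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B45, 37E05, 37E10, 37E30}

\begin{document}

\begin{abstract}
We realize the natural extensions of all interval maps, and of all degree one
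circle maps, with a bounded number of laps as the global attractors of a
continuous family of uniformly bi-Lipschitz surface homeomorphisms. Lipschitz
families on spines of any dimension are realized by uniformly H\"older
homeomorphisms. Lipschitz cannot be improved to~$C^1$: the tent family is not
realized by any $C^1$-continuous family of diffeomorphisms, and a generic tent
map is not realized as an attractor of any $C^{1+\alpha}$ surface diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

A continuous self-map $f$ of a compact space $E$ has an invertible model, its
natural extension $\hat f$, which acts on the inverse limit of~$f$. When $E$ is
an interval, Barge and Martin~\cite{BM} showed that $\hat f$ is the dynamics on
the global attractor of a planar homeomorphism. Boyland, de Carvalho and
Hall~\cite[Theorem~3.1]{BCH} proved a version with parameters. If $E$ is a spine
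of a compact manifold~$M$, and a continuous family $f_t\colon E\to E$ over a
compact parameter space unwraps in~$M$, then the natural extensions are the
attractors of a continuous family of homeomorphisms $\Phi_t$ of~$M$. The
attractors vary continuously if $f_t^{m+1}(E)=f_t^m(E)$ for some~$m$ and
all~$t$. This theorem underlies much later work on planar attractors
(for example~\cite{BCH2}), and \v Cin\v c and Oprocha~\cite{CO} have
extended the construction to a non-compact family of interval maps.

The homeomorphisms $\Phi_t$ come from Brown's theorem~\cite{Brown} by a Baire
category argument, which gives no information about their regularity.
Section~4.1 of~\cite{BCH} asks which inverse limits, and which families of them,
are attractors of diffeomorphisms. For a single interval map the question is due
to Barge (see~\cite{Holte}). Misiurewicz~\cite{Mis}, Barge~\cite{Barge88},
Szczechla~\cite{Sz} and Holte~\cite{Holte} obtained smooth or almost smooth
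models for special maps. The earlier result closest to ours is that of
Bruin~\cite{Bruin}, who realized the natural extension of a single unimodal map
by a Lipschitz homeomorphism of the plane. We know of no earlier general result
which controls the regularity uniformly in a family.

The main result of this paper, Theorem~\ref{main}, gives all of the conclusions
of the theorem of Boyland, de Carvalho and Hall with $\Phi_t$ and $\Phi_t^{-1}$
\emph{uniformly Lipschitz}, when $E$ is an interval or a circle and the maps
$f_t$ have a bounded number of laps. The maps need only be continuous, and may
have flat pieces. The parameter space can be the space of all such maps, and the
stabilization hypothesis is replaced by a condition which is necessary as well
as sufficient.

The attractor is constructed as the intersection of a sequence of thin strips,
each folded inside the one before. Every fold distorts lengths by a definite
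factor, and the difficulty is to prevent these factors from accumulating. We do
this by corrugating each strip so strongly that its length is determined by the
corrugation, and not by the earlier folds. The idea is borrowed from the
embedding theorems of Nash~\cite{Nash}, Kuiper~\cite{Kuiper} and
Assouad~\cite{Assouad}. The lemmas about strips are in
Section~\ref{sec:strips}, and the construction is in Section~\ref{sec:main}.
Before this, Section~\ref{sec:brown} gives a weaker estimate for spines of any
dimension: Lipschitz data yield uniformly H\"older homeomorphisms
(Corollary~\ref{holder}).

Section~\ref{sec:apps} applies the main theorem to the tent, quadratic and
standard families, and shows that its regularity cannot be raised to~$C^1$. No
$C^1$-continuous family of diffeomorphisms, in any dimension, realizes the tent
family (Theorem~\ref{noC1}). Moreover, for a residual set of slopes the natural
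extension of the tent map is not an attractor of any $C^{1+\alpha}$ surface
diffeomorphism (Theorem~\ref{noC1a}), and the same is true of some quadratic
polynomials. We do not prove the bi-Lipschitz estimate for general spines, or for
Lipschitz maps with infinitely many laps, and we do not decide whether each
individual tent map has a $C^1$ model.

\subsection*{Definitions and notation}
Let $f$ be a continuous self-map of a compact metric space~$E$. We write
\[
\hat E_f=\{\ux\in E^\N : f(x_{k+1})=x_k \text{ for all }k\ge0\},\qquad
\hat f(\ux)=(f(x_0),x_0,x_1,\dots),
\]
and $\pi_k(\ux)=x_k$. By compactness, the image of each $\pi_k$ is
$E_f=\bigcap_n f^n(E)$. Spaces of maps carry the uniform metric. The parameter
space $I$ is an arbitrary metric space, and for a family $\{f_t\}_{t\in I}$ we
abbreviate $\hat E_{f_t}$ and $E_{f_t}$ to $\hat E_t$ and~$E_t$.

A \textit{realization} of a continuous family $\{f_t\}$ in a compact metric
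space~$M$ is a continuous family of homeomorphisms $\Phi_t$ of~$M$, together
with injections $\iota_t\colon\hat E_t\to M$, such that
$(t,\ux)\mapsto\iota_t(\ux)$ is continuous and
$\Phi_t\circ\iota_t=\iota_t\circ\hat f_t$. We write
$\Lambda_t=\iota_t(\hat E_t)$. If $M$ is a manifold, the realization is
\textit{attracting} if $\Lambda_t$ contains the $\omega$-limit set under
$\Phi_t$ of every point of $M-\bd M$. The construction of~\cite{BCH} produces
attracting realizations.

The letters $C$ and $c$ stand for positive constants which may change from one
occurrence to the next; $C(B)$ depends only on~$B$.

\section{Realizations of families of inverse limits}
\label{sec:brown}

We first determine when the sets $\Lambda_t$ vary continuously.

\begin{lemma}\label{cont}
Let $\iota_t\colon\hat E_t\to M$ be injections with
$(t,\ux)\mapsto\iota_t(\ux)$ continuous, and let
$\Lambda_t=\iota_t(\hat E_t)$.
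\begin{enumerate}[(a)]
\item The set $\{(t,z):z\in\Lambda_t\}$ is closed in $I\times M$, and
$(t,z)\mapsto\iota_t^{-1}(z)$ is continuous on it.
\item $t\mapsto\Lambda_t$ is Hausdorff continuous if and only if $t\mapsto E_t$
is.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t_n\to t$ and $\iota_{t_n}(\ux^n)\to z$, then every accumulation point $\ux$
of $(\ux^n)$ lies in $\hat E_t$ and satisfies $\iota_t(\ux)=z$. This proves~(a),
and shows that $\hat E_t$, $\Lambda_t$ and $E_t=\pi_0(\hat E_t)$ are upper
semicontinuous in~$t$. By~(a), $\Lambda_t$ is lower semicontinuous if and only
if $\hat E_t$ is, and in that case so is~$E_t$. Conversely, suppose that $E_t$
is lower semicontinuous, and fix $\ux\in\hat E_t$ and~$k$. For $t'$ close
to~$t$ there is some $\uy\in\hat E_{t'}$ with $y_k$ close to~$x_k$, and then
$y_j$ is close to $x_j$ for all $j\le k$.
\end{proof}

The next result is a quantitative form of Brown's theorem. The limit used in its
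proof goes back to~\cite{Brown}.

\begin{theorem}\label{brown}
Let $M$ be a compact metric space and $L\ge1$. For each $\delta\in[0,1/2]$, let
$\{H_{t,\delta}\}_{t\in I}$ be a continuous family of $L$-Lipschitz self-maps
of~$M$ with $d(H_{t,\delta},H_{t,0})\le L\delta$. Suppose that, for $\delta>0$,
each $H_{t,\delta}$ is a homeomorphism with $(L/\delta)$-Lipschitz inverse. Then
for every $\epsilon>0$ the family $\{H_{t,0}\}$ has a realization in~$M$ such
that each $\iota_t$ is onto, $d(\iota_t,\pi_0)<\epsilon$, and the maps
$\Phi_t^{\pm1}$ are $1/10$-H\"older with a constant independent of~$t$.
\end{theorem}

\begin{proof}
We omit $t$ and write $H=H_0$. Let $\delta_n=\delta^{3^n}$, where $\delta$ is
small, and put $a_n=H_{\delta_1}\circ\dots\circ H_{\delta_n}\circ\pi_n$ and
$a_0=\pi_0$. Then $d(a_n,a_{n-1})\le L^n\delta_n$. Hence $a_n$ converges,
uniformly in~$t$, to a map $\iota$ with
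$d(\iota,a_n)\le2L^{n+1}\delta_{n+1}$; in particular $d(\iota,\pi_0)<\epsilon$.
Uniform limits of surjections between compact spaces are surjective, so $H$,
each $a_n$, and $\iota$ are onto.

Suppose that $r=d(\iota(\ux),\iota(\uy))\le\delta_{n+1}$, where $n\ge1$. Since
$\delta_1\cdots\delta_n\ge\delta_n^2$,
\[
d(x_n,y_n)\le L^n\delta_n^{-2}\cdot5L^{n+1}\delta_{n+1}=5L^{2n+1}\delta_n .
\]
If $r=0$ this holds for all~$n$, so that
$d(x_k,y_k)\le5L^{3n+1}\delta_n\to0$. Thus $\iota$ is a homeomorphism, and
$\Phi=\iota\circ\hat H\circ\iota^{-1}$ is continuous in~$t$ by
Lemma~\ref{cont}(a). If $0<r\le\delta_2$, choose $n$ with
$\delta_{n+2}<r\le\delta_{n+1}$. The $(n-1)$th coordinate of
$\hat H^{\pm1}(\ux)$ is $H^2(x_n)$ or $x_n$. Comparing $\iota$ with $a_{n-1}$
therefore gives
\[
d\big(\iota(\hat H^{\pm1}\ux),\iota(\hat H^{\pm1}\uy)\big)\le9L^{3n+2}\delta_n
\le C\delta_n^{9/10}=C\delta_{n+2}^{1/10}\le Cr^{1/10}.
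\]
For $r>\delta_2$ the estimate is trivial.
\end{proof}

Let $M$ be a compact Riemannian manifold. Following~\cite{BCH}, a subset $E$ is
a \textit{boundary retract} of~$M$ if there is a continuous map
$\Psi\colon\bd M\times[0,1]\to M$ which satisfies $\Psi(\eta,0)=\eta$, sends
$\bd M\times[0,1)$ homeomorphically onto $M-E$, and sends $\bd M\times\{1\}$
onto~$E$. Let $\cR(\Psi(\eta,s))=\Psi(\eta,1)$. An \textit{unwrapping} of
$f\colon E\to E$ is a homeomorphism $\bar f$ of~$M$ with $\cR\circ\bar f=f$
on~$E$. (In~\cite{BCH} a power of $\bar f$ is also required to be the identity
on~$\bd M$. This property will be inherited when it holds.) We call the retract
\textit{Lipschitz} if $d(\Psi(\eta,s),\Psi(\eta',s'))$ is comparable to the
mapping cylinder distance
\[
d(\cR(\eta),\cR(\eta'))+|s-s'|+(1-s)\,d(\eta,\eta'),
\]
as it is for a tubular neighborhood of a closed submanifold, or for a ribbon
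graph.

\begin{corollary}\label{holder}
Let $E$ be a Lipschitz boundary retract of~$M$, and let $\{f_t\}$ be a family of
self-maps of~$E$ with a continuous family of uniformly bi-Lipschitz
unwrappings~$\bar f_t$. For every $\epsilon>0$ there is an attracting
realization of $\{f_t\}$ in~$M$ such that $\Phi_t=\bar f_t$ on $\bd M$ and the
maps $\Phi_t^{\pm1}$ are uniformly $1/10$-H\"older. There is also a continuous
family $g_t\colon M\to M$ with $d(g_t,\id)<\epsilon$ and
$g_t\circ\iota_t=\pi_0$.
\end{corollary}

\begin{proof}
We use the near-homeomorphisms of~\cite{BCH}. Conjugate $\bar f_t$ by
$\Psi(\eta,s)\mapsto\Psi(\eta,(1+s)/2)$, and extend the result over $s\le1/2$ by
$\Psi(\eta,s)\mapsto\Psi(\bar f_t(\eta),s)$. This gives uniformly bi-Lipschitz
homeomorphisms $\bar f_t'$ of~$M$. Let
$\Upsilon_\delta(\Psi(\eta,s))=\Psi(\eta,\phi_\delta(s))$, where $\phi_\delta$
fixes $0$ and $1$, sends $1/2$ to $1-\delta$, and is affine in between. Since the
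retract is Lipschitz, the maps $H_{t,\delta}=\Upsilon_\delta\circ\bar f_t'$
satisfy the hypotheses of Theorem~\ref{brown}. Let $\Phi_t$ and $\iota_t$ be
given by that theorem, and let $g_t=\pi_0\circ\iota_t^{-1}$.

As $H_{t,0}=f_t$ on~$E$, restricting $\iota_t$ to $\hat E_t$ gives a realization
of~$\{f_t\}$. Every $H_{t,\delta}$ equals $\bar f_t$ on the totally invariant set
$\bd M$, so $\iota_t(\ux)=x_0$ when $x_0\in\bd M$. Hence $\Phi_t=\bar f_t$ on
$\bd M$, and every interior point is $\iota_t(\ux)$ with $x_0\notin\bd M$. The
$H_{t,0}$-orbit of such a point $x_0$ eventually enters~$E$, so the realization
is attracting.
\end{proof}

\section{Curves and strips}
\label{sec:strips}

We identify $\R^2$ with~$\C$. In this section $J$ is either a compact interval of
length at least~$1$ or the whole of~$\R$. A \textit{strip} is a set
$J\times[-1,1]$, and the \textit{core} of a map $e$ defined on a strip is the
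curve $u\mapsto e(u,0)$.

Let $B\ge1$. A $C^3$ map $e$ from $J$, or from a strip, into $\C$ is
\textit{$B$-regular} if its derivatives of orders $1$, $2$ and $3$ are bounded
by~$B$ and
\begin{equation}\label{sep}
|e(z)-e(z')|\ge B^{-1}\min(|z-z'|,1)\qquad\text{for all }z,z'.
\end{equation}
In particular $e$ is an embedding, and $|De(z)\xi|\ge|\xi|/B$. A
\textit{$B$-regular isotopy} is a path $\gamma_\tau$, $0\le\tau\le1$, of
$B$-regular curves, continuous and piecewise $C^1$ in~$\tau$, whose velocity
$\bd_\tau\gamma_\tau(u)$ and its first two $u$-derivatives are bounded by~$B$.
By the chain rule, both notions are preserved, with controlled constants, under
composition with a regular map of a strip or with its inverse, and under
reparameterization by a diffeomorphism with bounded derivatives of orders at
most~$3$ and derivative bounded away from zero.

Two conventions will be in force. First, when $J=\R$ all maps are
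\textit{periodic}: they carry a given horizontal translation of the domain to a
given horizontal translation of the target. Each construction below respects
this symmetry. Second, the only choices made in these constructions are of
constants and of fixed auxiliary functions, which depend only on the stated
bounds. Everything else is obtained by composition, inversion, convolution,
integration, solving a Lipschitz differential equation, and taking one explicit
infimum. The results therefore depend continuously on the data. Here convergence
means convergence of domains and periods together with locally uniform
convergence of maps. For $B$-regular maps this implies convergence of the first
two derivatives.

\begin{lemma}\label{thin}
Let $e\colon J\times[-1,1]\to\C$ be a $C^2$ map whose first and second
derivatives are bounded by~$B$, whose core is $B$-regular, and whose Jacobian is
at least $1/B$ on $J\times\{0\}$. There is some $\delta=\delta(B)>0$ such that
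$|e(z)-e(z')|\ge\delta\min(|z-z'|,1)$ on $J\times[-\delta,\delta]$.
\end{lemma}

\begin{proof}
Let $r=B^{-3}/4$ and $\delta\le r$, and write $z=(u,v)$, $z'=(u',v')$. The least
singular value of $De(u,0)$ is at least $B^{-2}$. If $|u-u'|\le r$, then $De$ is
within $B^{-2}/2$ of $De(u,0)$ on the segment from $z$ to~$z'$, so that
$|e(z)-e(z')|\ge B^{-2}|z-z'|/2$. Otherwise $|e(z)-e(z')|\ge r/B-2B\delta$.
Both bounds suffice for small~$\delta$.
\end{proof}

\begin{lemma}\label{extend}
Let $R'$ and $R$ be strips, and let $e_0,e_1\colon R'\to R$ be
orientation-preserving $B$-regular maps whose cores are joined by a $B$-regular
isotopy $\gamma_\tau$ in~$R$. Suppose that $e_0$, $e_1$ and the isotopy stay at
distance at least $1/B$ from~$\bd R$. Then there is a $C(B)$-bi-Lipschitz
homeomorphism $G$ of~$R$, equal to the identity on $\bd R$, with
$G\circ e_0=e_1$ and $|G-\id|\le C(B)$.
\end{lemma}

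\begin{proof}
Let $n_\tau(u,v)=\gamma_\tau(u)+iv\gamma_\tau'(u)$. Consider the path of maps
which runs linearly from $e_0$ to~$n_0$, then along~$n_\tau$, and then linearly
from $n_1$ to~$e_1$. The linear parts do not move the core, so the Jacobian on
$v=0$ is interpolated linearly, and is at least $B^{-2}$ throughout. By
Lemma~\ref{thin} there is some $\delta=\delta(B)$ such that, after
precomposition with $(u,v)\mapsto(u,\delta v)$, all of these maps
satisfy~\eqref{sep} with constant $C(B)$ and stay at distance $1/(2B)$
from~$\bd R$. Adding the paths $e_j(u,av)$, $\delta\le a\le1$, at the two ends,
we obtain a path $e_\tau$ from $e_0$ to $e_1$ with the same two properties.

Its velocity $\dot e_\tau$ is bounded and Lipschitz, with constants $C(B)$.
Hence
\[
|\dot e_\tau(z)-\dot e_\tau(z')|\le C\min(|z-z'|,1)\le C|e_\tau(z)-e_\tau(z')| .
\]
It follows that the vector field $X$ which equals $\dot e_\tau\circ e_\tau^{-1}$
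on $e_\tau(R')$ and vanishes on $\bd R$ is $C$-Lipschitz. Extend each of its
components to~$R$ by McShane's formula~\cite{McShane},
$X_j(y)=\inf_{y'}(X_j(y')+C|y-y'|)$. The extended field is Lipschitz and vanishes
on $\bd R$, and so is bounded. Its flow preserves~$R$ and, by uniqueness of
solutions, carries $e_0$ to~$e_\tau$. Let $G$ be the time one map.
\end{proof}

A curve $\Gamma\colon J\to\C$ is \textit{$B$-folded} if
$\Gamma=(U,\,S-\chi\circ U)$, where $U,S\colon J\to\R$ and
$\chi\colon\R\to\R$ have derivatives of orders $1$, $2$ and $3$ bounded by~$B$,
\[
S'\ge0,\qquad |U'|+S'\ge1/B,
\]
and $S$ increases by at least $1/B$ on~$J$. Thus, up to a shear, the curve climbs
whenever it turns round. The shear allows such a curve to be periodic.

\begin{lemma}\label{folded}
\begin{enumerate}[(a)]
\item A $B$-folded curve is $C(B)$-regular.
\item Let $\Gamma_0,\Gamma_1\colon J\to R=J'\times[-1,1]$ be $B$-folded curves at
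distance at least $1/2$ from~$\bd R$. Suppose that $|U_0-U_1|\le B$ and
$|S_0-S_1|\le B$ on~$J$, and that $|\chi_0-\chi_1|\le B$ on~$J'$. Then they are
joined by a $C(B)$-regular isotopy in~$R$ at distance at least $1/2$
from~$\bd R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subset J$ be an interval. If $S'\ge1/(2B)$ at some point of~$Y$ then,
since $|S''|\le B$, the function $S$ increases on~$Y$ by at least
$\min(|Y|,1)/(16B^3)$. Otherwise $|U'|>1/(2B)$ throughout~$Y$. Hence $(U,S)$
satisfies~\eqref{sep} with constant $C(B)$. The shear
$(x,y)\mapsto(x,y-\chi(x))$ is bi-Lipschitz, so (a) follows. This argument does
not use the total increase of~$S$.

For (b), let $D=8B^2$. Let $W$ be the convolution of $(S_0+S_1)/2$, extended by
constants outside~$J$, with a compactly supported smooth probability density
which is positive on $[-D,D]$. Then $W'\ge0$ and $|W-S_j|\le C$. We claim that at
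each $u\in J$, either $W'(u)\ge c$, or $U_0'(u)$ and $U_1'(u)$ have the same sign
and modulus at least $1/(2B)$.

Let $Y=J\cap[u-D,u+D]$. If $|J|\le D$ then $Y=J$, and $W'(u)\ge c$ because $S_0$
increases by $1/B$ on~$Y$. Otherwise $|Y|\ge D$. By the first paragraph, either
some $S_j$ increases by $1/(16B^3)$ on~$Y$, so that $W'(u)\ge c$; or
$|U_0'|,|U_1'|>1/(2B)$ throughout~$Y$. In the second case the signs agree, since
otherwise $U_0-U_1$ would vary by more than $D/B>2B$. This proves the claim.

It follows that $|U'|+S'\ge c$ along each of the three linear paths
\[
(U_0,S_0,\chi_0)\to(U_0,W,\chi_0)\to(U_1,W,\chi_1)\to(U_1,S_1,\chi_1).
\]
By the proof of~(a) they define a $C(B)$-regular isotopy. Its horizontal
coordinate lies between $U_0$ and~$U_1$, and its vertical coordinate is bounded
by~$C(B)$. Multiply the vertical coordinate by a small constant, so that it is
bounded by~$1/2$, and join the new endpoints linearly to $\Gamma_0$
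and~$\Gamma_1$.
\end{proof}

The last lemma is the corrugation step. Its point is that the constant $10$ does
not depend on~$B$.

\begin{lemma}\label{corr}
For every $B$ there are $K\ge1$ and $\lambda_0>0$ with the following property.
Let $\ell\ge1$, $0<\lambda\le\lambda_0$ and $N=K/\lambda$. Let $\gamma$ be a
$B$-regular curve defined on $[-1,\ell+1]$, or on $\R$ with period~$\ell$. Let
$R'$ be the strip over $[-1,N\ell+1]$, or over~$\R$, respectively. Then there are
an orientation-preserving $10$-regular map $A\colon R'\to\C$, and a
$C(B,\lambda)$-regular isotopy $\gamma_\tau$ from $u\mapsto\gamma(u/N)$ to the
core of $\lambda A$, such that all of the points $\gamma_\tau(u)$ and
$\lambda A(u,v)$ are within $1/50$ of $\gamma([u/N-1/8,\,u/N+1/8])$.
\end{lemma}

\begin{proof}
To avoid losing a derivative, we replace the unit normal of $\gamma$ by the unit
vector $\nu(\sigma)$ in the direction of
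$i(\gamma(\sigma+r)-\gamma(\sigma-r))$. For a suitable $r=r(B)\le1/4$, the field
$\nu$ is within $1/100$ of $i\gamma'/|\gamma'|$, and its first three derivatives
are bounded by~$C(B)$. Apply Lemma~\ref{thin} to $\gamma(\sigma)+v\nu(\sigma)$,
obtaining $\delta\le1/100$.

Fix a smooth function $b\colon\R\to[0,1]$ which vanishes near $(-\infty,0]$ and
equals $1$ on $[1/100,\infty)$. Let $\zeta$ be the $\ell$-periodic function with
\[
\zeta(\sigma)=\delta\,b(\sigma)\,b(\ell-\sigma)\sin(K\sigma/\delta)
\qquad\text{for }0\le\sigma\le\ell,
\]
and let $\tilde\gamma=\gamma+\zeta\nu$. The speed of $\tilde\gamma$ differs from
$|\zeta'|$ by at most a constant which depends on $B$ but not on~$K$. The mean of
$|\cos|$ is $2/\pi$, and the cut-off affects at most $1/50$ of any interval of
length~$1/4$. So we can fix $K=K(B)$ so large that the mean speed of
$\tilde\gamma$ on every interval of length $1/4$ lies in $[K/4,2K]$. The curves
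$\gamma+\tau\zeta\nu$ form a $C(B)$-regular isotopy, by the choice of~$\delta$.

Let $s(\sigma)$ be arclength along $\tilde\gamma$, and let $\bar s(\sigma)$ be
the mean of $s$ on $[\sigma-1/8,\sigma+1/8]$. Put $\psi=s^{-1}\circ\bar s$ and
$\gamma^*=\tilde\gamma\circ\psi$. Then $|\psi-\id|\le1/8$, the first three
derivatives of $\psi$ are bounded by~$C(B)$, and $\psi'\ge1/C(B)$. The speed of
$\gamma^*$ is $\bar s'$, which lies in $[K/4,2K]$ at every point. The isotopy
$\gamma+\tau\zeta\nu$, followed by
$\tilde\gamma\circ((1-\tau)\id+\tau\psi)$, joins $\gamma$ to~$\gamma^*$. Let
$\gamma_\tau$ be this isotopy, written in the variable $u=N\sigma$.

Let $\nu^*$ be an approximate normal of $\gamma^*$, defined as above. In the
compact case both are defined on $[-1/4,\ell+1/4]$. For small~$\lambda$ we may
therefore define $A$ on $R'$ by
\[
A(u,v)=\lambda^{-1}\gamma^*(u/N)+v\,\nu^*(u/N).
\]
Its derivative has columns $(\gamma^*)'/K+O(\lambda)$ and $\nu^*$, where implied
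constants depend only on~$B$. So for small $\lambda$ it has positive determinant
and singular values in $[1/5,3]$. The second and third derivatives of $A$ are
$O(\lambda)$. If $|z-z'|\le\lambda^{-1/2}$, then $DA$ varies by
$O(\lambda^{1/2})$ on the segment from $z$ to~$z'$, so that
$|A(z)-A(z')|\ge|z-z'|/10$. Otherwise
$|A(z)-A(z')|\ge c\lambda^{-1/2}-2\ge1$, by~\eqref{sep} for~$\gamma^*$. Thus $A$
is $10$-regular. The last assertion holds because $|\psi-\id|\le1/8$ and
$\delta+\lambda\le1/50$.
\end{proof}

\section{The Lipschitz Barge--Martin construction}
\label{sec:main}

We treat two cases together, and in both we identify $E$ with $E\times\{0\}$. In
the \textit{interval case}, $E=[0,1]$ and $M=[-1,2]\times[-1,1]$. Here $\cP_q$
denotes the space of continuous maps $f\colon E\to E$ for which $[0,1]$ can be
divided into at most $q$ intervals, or \textit{laps}, on each of which $f$ is
weakly monotone. In the \textit{circle case}, $E=\R/\Z$ and $M=E\times[-1,1]$.
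Here $\cP_q$ denotes the space of lifts $f\colon\R\to\R$ of degree one maps which
have at most $q$ laps in $[0,1]$ and satisfy $|f|\le q$ on $[0,1]$. We use the
same letter for the induced map of~$E$.

Informally, the theorem says that a single Lipschitz constant serves for the
whole of~$\cP_q$. Any continuous family in $\cP_q$ is then realized by
restriction.

\begin{theorem}\label{main}
For every $q\ge1$ and $\epsilon>0$ there are a constant $L$ and a continuous
family $\{\Phi_f\}_{f\in\cP_q}$ of homeomorphisms of~$M$ with the following
properties.
\begin{enumerate}[(a)]
\item Each $\Phi_f$ and $\Phi_f^{-1}$ is $L$-Lipschitz, and is the identity
on~$\bd M$.
\item There are injections $\iota_f\colon\hat E_f\to M$ which make $\{\Phi_f\}$
an attracting realization of~$\cP_q$. In particular, $\Phi_f$ is conjugate to
$\hat f$ on its global attractor $\Lambda_f=\iota_f(\hat E_f)$.
\item There is a continuous family of maps $g_f\colon M\to M$ with
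$d(g_f,\id)<\epsilon$ and $g_f\circ\iota_f=\pi_0$. Thus $g_f$ semiconjugates
$\Phi_f|_{\Lambda_f}$ onto $f|_{E_f}$, and is a bijection between their sets of
periodic points.
\item Along any continuous family $\{f_t\}$ in $\cP_q$, the attractors vary
Hausdorff continuously if and only if the sets $E_t$ do. This is the case if
$f_t^{m+1}(E)=f_t^m(E)$ for some $m$ and all~$t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $f\in\cP_q$. In the circle case we work in the universal cover, with periodic
maps and measures. All of the objects constructed will depend continuously
on~$f$. Let $w_0=\min(\epsilon,1)/40$ and $\ell_0=1/w_0$.

\step{Coordinates}
Let $m$ be a non-atomic measure, with finite mass $|m|$ on $[0,1]$. Define
$f^*m$ by $f^*m(Y)=m(f(Y))$ for intervals $Y$ contained in a lap. The operator
$f^*$ is linear and order-preserving, and $|f^*m|\le2q^2|m|$. The distribution
function of $f^*m$ depends continuously, in the uniform metric, on $f$ and on the
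distribution function of~$m$. To see this, pass to a subsequence along which the
endpoints of the laps converge.

Let $\beta=w_0/(4q^2)$, and let $\mu$ be the probability measure proportional to
$\sum_{j\ge0}\beta^j(f^*)^j\Leb$. (Sums of this kind are a standard way to make
an interval map Lipschitz; see~\cite{MT,BR}.) It is non-atomic with full support,
$f^*\mu\le\beta^{-1}\mu$, and $|\mu[0,x]-x|\le w_0$. For a constant $N\ge\ell_0$,
to be fixed below, define
\[
m_0=\ell_0\mu,\qquad m_{k+1}=N(f^*m_k+\mu).
\]
Then
\begin{equation}\label{ratio}
m_k\le m_{k+1}\le N(1+\beta^{-1})\,m_k .
\end{equation}
This is clear for $k=0$, and follows for all $k$ by induction, because $f^*$ is
linear and order-preserving.

Let $F_k(x)=\int_0^xdm_k$ and $\ell_k=|m_k|$. Each $F_k$ is a homeomorphism onto
its image, and
\[
f_k=F_k\circ f\circ F_{k+1}^{-1}
\]
is $1/N$-Lipschitz. In the interval case, extend $f_k$ to $\R$ by constants. Let
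$R_k$ be the strip over $[-1,\ell_k+1]$ in the interval case, and over $\R$, with
period~$\ell_k$, in the circle case.

\step{Folds}
Fix a smooth even probability density $\varrho$ supported in $[-1/2,1/2]$. Given
$k$, let $\ell=\ell_{k+1}/N$, $\varphi(\sigma)=f_k(N\sigma)$ and
$U_k=\varphi*\varrho$. The function $\varphi$ is $1$-Lipschitz, and on $[0,\ell]$
it has at most $q$ laps and variation $|f^*m_k|=\ell-1$. We claim that
\[
1\le Z:=\int_0^\ell\big(1-U_k'(\sigma)^2\big)\,d\sigma\le2q+4 .
\]
The integrand lies between $1-|U_k'|$ and $2(1-|U_k'|)$. The lower bound holds
because $\int_0^\ell|U_k'|\le\ell-1$. For the upper bound, discard the points
within $1/2$ of an endpoint of a lap, which have measure at most $q+1$. On the
remaining set $1-|U_k'|=(1-|\varphi'|)*\varrho$, whose integral there is at
most~$1$.

Let $\eta=1/(2q+4)$, and put
\[
S_k(\sigma)=\frac\eta Z\int_0^\sigma\big(1-(U_k')^2\big),\qquad
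\chi_k(u)=\frac{\eta u}{\ell_k},\qquad
\Gamma_k=(U_k,\,S_k-\chi_k\circ U_k).
\]
We consider $\Gamma_k$ on $[-1,\ell+1]$ in the interval case. In the circle case
it is defined on~$\R$, and is periodic because $S_k$ and $\chi_k\circ U_k$ both
increase by $\eta$ in each period. Its vertical coordinate is bounded by
$\eta(q+2)=1/2$, so it lies in $R_k$ at distance at least $1/2$ from~$\bd R_k$.
Moreover $|U_k'|+S_k'\ge\eta^2$. Hence $\Gamma_k$ is $C(q)$-folded, and so
$C(q)$-regular, with a constant \emph{independent of~$N$}.

Choose $B=B(q)$ such that the composition of $\Gamma_k$ with any $10$-regular map
of $R_k$ is $B$-regular. Let $K$ and $\lambda_0$ be given by Lemma~\ref{corr},
and fix
\[
\lambda=\min(\lambda_0,w_0),\qquad N=K/\lambda\ge\ell_0,\qquad w_k=\lambda^kw_0 .
\]
From now on, constants depend only on $q$ and~$\epsilon$.

\step{Nested strips}
We construct orientation-preserving maps $A_k\colon R_k\to M$ such that
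$w_k^{-1}A_k$ is $10$-regular. Let $A_0(z)=w_0z$. Given $A_k$, apply
Lemma~\ref{corr} to $\gamma=w_k^{-1}A_k\circ\Gamma_k$, and let
$A_{k+1}=w_{k+1}A$. Write $M_k=A_k(R_k)$.

By~\eqref{sep} and invariance of domain, the image under $w_k^{-1}A_k$ of the disk
of radius $1/4$ about $\Gamma_k(\sigma)$ contains the disk of radius $1/40$ about
$\gamma(\sigma)$. Since $w_k^{-1}A_{k+1}=\lambda A$, it follows that
$M_{k+1}\subset M_k$, and that
\[
h_k=A_k^{-1}\circ A_{k+1}\colon R_{k+1}\to R_k
\]
is a $C$-regular map with the following properties.
\begin{enumerate}[(I)]
\item The core of $h_k$ is joined to $u\mapsto\Gamma_k(u/N)$ by a $C$-regular
isotopy. Both $h_k$ and this isotopy stay at distance at least $1/4$
from~$\bd R_k$.
\item The horizontal coordinate of $h_k(u,v)$ is within
$1/4+1/8+1/2<1$ of $f_k(u)$.
\end{enumerate}

\step{Matching consecutive levels}
Let $\theta_k$ be the convolution of $F_{k+1}\circ F_k^{-1}$ with~$\varrho$,
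where in the interval case this function is first extended to $\R$ with
slope~$1$. By~\eqref{ratio} we have $1\le\theta_k'\le C$, the next two
derivatives are bounded, and $|\theta_k-F_{k+1}\circ F_k^{-1}|\le C$. In the
interval case $\theta_k(-1)=-1$ and $\theta_k(\ell_k+1)=\ell_{k+1}+1$. So
$\phi_k(u,v)=(\theta_k(u),v)$ is a $C$-regular homeomorphism $R_k\to R_{k+1}$
which does not decrease distances.

We compare the embeddings $\phi_k\circ h_k$ and $h_{k+1}\circ\phi_{k+1}$ of
$R_{k+1}$ into itself. By~(I), their cores are $C$-regularly isotopic to the
curves
\[
u\mapsto\phi_k(\Gamma_k(u/N))\qquad\text{and}\qquad
u\mapsto\Gamma_{k+1}(\theta_{k+1}(u)/N).
\]
These are $C$-folded, with shear functions $\chi_k\circ\theta_k^{-1}$ and
$\chi_{k+1}$, and are at distance at least $1/2$ from $\bd R_{k+1}$. Their
horizontal coordinates are both within $C$ of
$F_{k+1}\circ f\circ F_{k+1}^{-1}(u)$, which in the interval case we extend by
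constants. Their functions $S$ differ by a bounded amount, as do their functions
$\chi$: in the interval case these are bounded on the relevant intervals, and in
the circle case they are increasing, vanish within bounded distance of~$0$, and
gain $\eta$ in each period. Lemmas~\ref{folded}(b) and~\ref{extend} therefore
provide a $C$-bi-Lipschitz homeomorphism $G_k$ of $R_{k+1}$, equal to the
identity on the boundary, such that $|G_k-\id|\le C$ and
\begin{equation}\label{match}
G_k\circ\phi_k\circ h_k=h_{k+1}\circ\phi_{k+1}.
\end{equation}

\step{The homeomorphisms}
Let $X(x,y)=(x-1/2,y)$ in the interval case, and $X(x,y)=(0,y)$ in the circle
case. Let $P$ be the time $\log2$ map of the vector field
$-\min(1,2\dist(z,\bd M))X(z)$. It is bi-Lipschitz, it fixes $\bd M$, and the
$P$-orbit of every interior point enters~$M_0$. The map
$e=A_0^{-1}\circ P\circ A_0$ is an affine embedding of $R_0$ into itself, at
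distance at least $1/2$ from the boundary. Its core $(U,0)$ is $C$-folded, with
$\chi=\chi_0$ and $S=\chi_0\circ U$. Since $\ell_0$ is a constant,
Lemma~\ref{folded}(b) applies to this core and $\Gamma_0(\theta_0(u)/N)$. So
Lemma~\ref{extend} gives a homeomorphism $G$ of $R_0$ with
$G\circ e=h_0\circ\phi_0$. Let $\Phi_0$ be $P$ followed by
$A_0\circ G\circ A_0^{-1}$, where the latter is extended by the identity
outside~$M_0$.

Inductively, let $\Phi_{k+1}$ be $\Phi_k$ followed by
$A_{k+1}\circ G_k\circ A_{k+1}^{-1}$, extended by the identity outside~$M_{k+1}$.
Then
\begin{equation}\label{level}
\Phi_k\circ A_k=A_{k+1}\circ\phi_k .
\end{equation}
For $k=0$ this is the definition of~$G$. If it holds for~$k$, then
by~\eqref{match}
\[
\Phi_{k+1}\circ A_{k+1}=A_{k+1}\circ G_k\circ\phi_k\circ h_k
=A_{k+2}\circ\phi_{k+1}.
\]
In particular $\Phi_k(M_k)=M_{k+1}$, so $\Phi_{k+1}=\Phi_k$ outside~$M_k$. Also
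$|\Phi_{k+1}-\Phi_k|\le Cw_k$. Hence $\Phi_k$ converges, uniformly in~$f$, to a
map $\Phi=\Phi_f$ which depends continuously on~$f$.

\step{Property (a)}
The homeomorphism $\Phi_n$ is equal to $\Phi_0$ on the closure of $M-M_0$, to
$A_{k+1}\circ G_k\circ\phi_k\circ A_k^{-1}$ on the closure of $M_k-M_{k+1}$ for
$k<n$, and to $A_{n+1}\circ\phi_n\circ A_n^{-1}$ on~$M_n$. Locally, $A_k$
multiplies distances by a factor between $w_k/10$ and $10w_k$. So on each of
these finitely many closed sets, $\Phi_n$ locally distorts distances by a factor
at most~$L$, where $L$ is independent of $n$ and~$f$. As $M$ (or its universal
cover) is convex, $\Phi_n$ and $\Phi_n^{-1}$ are $L$-Lipschitz. The limit $\Phi$
is therefore an $L$-bi-Lipschitz homeomorphism, and it is the identity
on~$\bd M$.

\step{Property (b)}
Let $\Lambda=\bigcap_kM_k$. Since $\Phi_n(M_k)=M_{k+1}$ for $n\ge k$, we have
$\Phi(M_k)\subset M_{k+1}$. Moreover $\Phi(z)=P(z)$ unless $P(z)\in M_0$, in
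which case $\Phi(z)\in M_0$. So every interior point enters~$M_0$, and has its
$\omega$-limit set in~$\Lambda$.

For $z\in M_k$, let $u_k(z)$ be the horizontal coordinate of $A_k^{-1}(z)$.
By~(II), $|u_k(z)-f_k(u_{k+1}(z))|\le1$ for $z\in M_{k+1}$. Given
$\ux\in\hat E_f$, put $y_k=F_k(x_k)$, so that $y_k=f_k(y_{k+1})$, and put
$z_k=A_k(y_k,0)$. Each $f_k$ contracts distances by at least~$1/2$, so downward
induction gives $|u_k(z_n)-y_k|\le2$ for $k\le n$. Hence $|z_n-z_k|\le30w_k$.
The limit $\iota(\ux)=\lim z_n\in\Lambda$ therefore exists, is continuous in
$(f,\ux)$, and satisfies
\[
|u_k(\iota(\ux))-y_k|\le2\qquad\text{for all }k.
\]
If $\iota(\ux)=\iota(\ux')$ then $|y_k-y_k'|\le4$ for all~$k$, and contraction
gives $y_k=y_k'$. So $\iota$ is injective. If $z\in\Lambda$, the limits
$y_k=\lim_nf_k\circ\dots\circ f_{n-1}(u_n(z))$ exist, and satisfy
$y_k=f_k(y_{k+1})$ and $|y_k-u_k(z)|\le2$. They define a point $\ux$ with
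$\iota(\ux)=z$. So $\iota$ is onto~$\Lambda$.

By~\eqref{level}, the point $\Phi_k(z_k)=A_{k+1}(\theta_k(F_k(x_k)),0)$ is within
$Cw_k$ of $A_{k+1}(F_{k+1}(x_k),0)$. Since $x_k$ is the $(k+1)$th coordinate of
$\hat f(\ux)$, letting $k\to\infty$ gives $\Phi(\iota(\ux))=\iota(\hat f(\ux))$.

In the circle case these arguments concern the inverse limit of the lift. Because
the degree is one, a backward orbit on the circle has exactly one lift through
each lift of~$x_0$. So $\iota$ descends to the required injection.

\step{Property (c)}
We have $|\iota_f(\ux)-x_0|\le30w_0+|\mu[0,x_0]-x_0|\le31w_0<\epsilon$. By
Lemma~\ref{cont}(a), the displacement $\pi_0(\iota_f^{-1}(z))-z$ is a continuous
$\C$-valued function on a closed subset of the metric space $\cP_q\times M$.
Extend it by Tietze's theorem to a function $V_f(z)$ with the same bound. Let
$g_f(z)$ be the point of $M$ nearest to $z+V_f(z)$. The remaining assertions are
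standard properties of~$\pi_0$.

\step{Property (d)}
This is Lemma~\ref{cont}(b). Under the last hypothesis $E_t=f_t^m(E)$, which is
continuous in~$t$.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item The constant $L$ must depend on~$q$. An $L$-Lipschitz map of a surface has
entropy at most $2\log L$, while in the interval case $\cP_q$ contains a map of
entropy $\log q$. For the same reason, the theorem fails for continuous maps of
infinite entropy.
\item The bound on the number of laps ensures that the folds at each level fit
into a strip of bounded width. For Lipschitz maps with infinitely many laps, and
for spines with branch points, we have only Corollary~\ref{holder}.
\end{enumerate}
\end{remarks}

\section{Applications}
\label{sec:apps}

\subsection{The tent family}
The tent maps $T_s(x)=\min(sx,s(1-x))$ lie in~$\cP_2$, and $E_s=[0,s/2]$ for
$1\le s\le2$. Theorem~\ref{main} therefore realizes them by a continuous family
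of uniformly bi-Lipschitz disk homeomorphisms with continuously varying
attractors. It applies equally to the quadratic family, after rescaling. We now
show that the regularity cannot be raised to~$C^1$.

Let $\sqrt2<s\le2$. In the coordinate $y=(2x-1)/(s-1)$ we have $T_s(y)=1-s|y|$.
It is well known that every non-degenerate subinterval of $[1-s,1]$, the
\textit{dynamical core}, is eventually mapped onto the whole of it.

We need two standard facts about the functions $\xi_n(s)=T_s^n(0)$. If
$\xi_1,\dots,\xi_{n-1}$ are nonzero at~$s$, then $\xi_n$ is differentiable there.
Since $|\xi_n|\le1$, the numbers $a_n=|\xi_n'|-1/(s-1)$ satisfy
$a_{n+1}\ge sa_n$ whenever they are defined. For $s>3/2$ we have
$|\xi_3'|=2s-1$, so $a_3>0$. For $s\le3/2$ we have $\xi_3,\xi_4>0$ and
$|\xi_5'|=(s-1)(4s^2+s-1)$, so $a_5>0$. The two facts follow. First, the
parameters for which $0$ is periodic are dense, since on an interval free of them
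$|\xi_n'|$ would grow exponentially. Second, $\xi_m'(s_0)\ne0$ if $0$ has
period~$m$ at~$s_0$; in particular these parameters are countable.

Note also that if $\xi_1,\dots,\xi_{m-1}$ are nonzero at $s_0$, then there is a
sign $\varsigma=\pm1$ such that
\begin{equation}\label{local}
T_s^m(y)=\xi_m(s)+\varsigma s^m|y|\qquad\text{for $(s,y)$ near $(s_0,0)$.}
\end{equation}

\begin{theorem}\label{noC1}
Let $I\subset(\sqrt2,2]$ be a non-degenerate interval. The family
$\{T_s\}_{s\in I}$ has no realization, in a closed manifold of any dimension, by
diffeomorphisms which depend continuously on $s$ in the $C^1$ topology. The same
holds in the interior of a manifold with boundary.
\end{theorem}

\begin{proof}
Choose $s_0$ in the interior of~$I$ for which $0$ has period~$m$. Then $m\ge3$,
so $s_0^m>2$. Let $s$ tend to $s_0$ from the side on which
$\varsigma\xi_m(s)<0$, and let $b=|\xi_m(s)|/(s^m-1)$. By~\eqref{local}, each
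half of $[-b,b]$ covers $[-b,b]$ under~$T_s^m$. So the set of $\ux$ with
$x_{jm}\in[-b,b]$ and $T_s^{jm}(x_0)\in[-b,b]$ for all $j\ge0$ carries entropy at
least $\log2$ for $\hat T_s^m$. As $s\to s_0$ these sets converge to a single
point.

Suppose that there is such a realization, in dimension~$d$, and let
$\Theta_s=\Phi_s^m$. We obtain compact $\Theta_s$-invariant sets $X_s$, of
entropy at least $\log2$, which converge to a fixed point $z_0$
of~$\Theta_{s_0}$. Work in a chart about~$z_0$, and split $\R^d$ into the stable,
central and unstable subspaces of $D=D\Theta_{s_0}(z_0)$. There is some $a<1$
such that, for every $\eta>0$, these subspaces have norms in which $D$ on the
stable subspace and $D^{-1}$ on the unstable subspace have norm at most~$a$, and
$D^{\pm1}$ on the central subspace has norm at most $1+\eta$. Give $\R^d$ the
maximum of these norms. For $s$ close to $s_0$ and $z,z'\in X_s$,
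\[
\|\Theta_s^{\pm1}(z)-\Theta_s^{\pm1}(z')-D^{\pm1}(z-z')\|\le\eta\|z-z'\| .
\]

Take $\eta$ so small that $1/a-\eta>1+2\eta$. If the norm of $z-z'\ne0$ is
attained by its unstable component, then the same is true after applying
$\Theta_s$, and the norm is multiplied by at least $1/a-\eta$. This is impossible
in the bounded invariant set~$X_s$. The stable component is excluded in the same
way, using $\Theta_s^{-1}$. So the norm is always attained by the central
component, and $\Theta_s|_{X_s}$ is $(1+2\eta)$-Lipschitz. Its entropy is then at
most $d\log(1+2\eta)$, which is less than $\log2$ for small~$\eta$.
\end{proof}

\subsection{Generic unimodal maps}
With slightly more smoothness, the obstruction applies to individual maps. By an
\textit{attractor} of~$\Phi$ we mean a compact set $\bigcap_{n\ge0}\Phi^n(O)$,
where $O$ is open and $\Phi(\overline O)\subset O$. The proof exploits a conflict
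between nested folds and a smooth stable manifold. A related use of homoclinic
tangencies, to show that certain H\'enon attractors have no one-dimensional model,
is due to Barge~\cite{Barge87} (see also~\cite{BS}).

We use the following theorem of Katok (\cite[\S4]{Katok} and the supplement
to~\cite{KH}): the support of an ergodic measure of positive entropy for a
$C^{1+\alpha}$ diffeomorphism of a closed surface lies in the closure of the set
of periodic saddles which have transverse homoclinic points.

\begin{theorem}\label{noC1a}
There is a residual set $\cG\subset(\sqrt2,2)$ such that, for $s\in\cG$ and
$\alpha>0$, the natural extension $\hat T_s$ is not topologically conjugate to the
restriction of a $C^{1+\alpha}$ diffeomorphism of a closed surface to an
attractor.
\end{theorem}

\begin{proof}
Let $\bar p$ be a point of period~$k$ in the interior of the dynamical core,
whose orbit avoids~$0$. It is determined by its itinerary, and has a continuation
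$\bar p(s)$ of the same kind over an open set of parameters. Say that $s$ is
\textit{$N$-good} for $\bar p$ if there is some $n>kN$ with
\begin{equation}\label{good}
|\xi_{n-kN}(s)-\bar p(s)|<e^{-n^2}\qquad\text{and}\qquad
\bar p(s)\notin T_s^n\big([-3^{-n},3^{-n}]\big).
\end{equation}
This is an open condition.

\step{Good parameters are dense}
In any given interval of the continuation, choose $s_1$ for which $0$ is
periodic, with period~$m$. Let \eqref{local} hold for $|y|\le\eta$. On the side
of $s_1$ where $\varsigma\xi_m>0$, we have
$\xi_{jm}=\xi_m(1+s^m+\dots+s^{(j-1)m})$ for as long as the right hand side has
modulus at most~$\eta$. So for large~$j$, the function $\xi_{jm}$ takes every
value between $0$ and $\varsigma\eta$ on an arbitrarily short interval adjacent
to~$s_1$. Some iterate $T_{s_1}^i$ takes these values to both sides of~$\bar p$.
Hence $\xi_{n_0}-\bar p$ takes both signs near~$s_1$, where $n_0=jm+i$. It cannot
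vanish on an interval, as it is nonzero when $0$ is periodic. So it has a zero
$s_0$, in every neighborhood of which it takes both signs.

Now apply~\eqref{local} at $s_0$, with $m=n_0$ and the corresponding
sign~$\varsigma$. Take $n=n_0+kj$ with $j\ge N$ large, and then $s$ extremely
close to $s_0$ with $\varsigma(\xi_{n_0}(s)-\bar p(s))>0$. For $|y|\le3^{-n}$, the
point $T_s^{n_0}(y)$ differs from $\bar p$. Since $2^n3^{-n}$ is small, its first
$j$ iterates under $T_s^k$ stay in a neighborhood of $\bar p$ on which $T_s^k$ is
affine. So \eqref{good} holds.

Let $\cG$ be the set of $s$ for which $0$ is not periodic, and which are $N$-good
for every $N$ and every periodic point in the interior of the dynamical core.
There are countably many itineraries, so $\cG$ is residual.

\step{A family of unstable arcs}
Let $s\in\cG$, and suppose that $\Phi$ is conjugate to $\hat T_s$ on an
attractor~$\Lambda$. Let $g\colon\Lambda\to\R$ correspond to~$\pi_0$, and let $L$
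be a Lipschitz constant for~$\Phi^{\pm1}$. The dynamical core carries an ergodic
measure of positive entropy, which lifts to~$\Lambda$. Periodic points close to
$\Lambda$ belong to it. So Katok's theorem gives a periodic saddle
$p\in\Lambda$, with a transverse homoclinic point, for which $\bar p=g(p)$ is in
the interior of the dynamical core. Let $k$ be its period. Since $\bar p$ is
repelling, $g=\bar p$ on $\Lambda\cap W^s_{\rm loc}(p)$, provided that the local
stable manifold is short enough.

By the Birkhoff--Smale theorem~\cite[\S6.5]{KH}, an iterate of $\Phi$ has a
horseshoe whose local unstable leaves lie in $\overline{W^u(p)}\subset\Lambda$.
In a suitable chart these leaves are disjoint graphs $\Gamma_\omega$ of uniformly
Lipschitz functions $[-1,1]\to[-1/2,1/2]$, which depend continuously on
$\omega\in\{0,1\}^\N$. If $\omega$ and $\omega'$ differ in one of the first $m$
places, then one of the first $m$ preimages under the horseshoe map puts the two
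leaves in different strips. Hence
\begin{equation}\label{apart}
\dist(\Gamma_\omega,\Gamma_{\omega'})\ge e^{-Cm}.
\end{equation}

The fibers of $\pi_0$ are totally disconnected, so $g$ is not constant on any arc.
As $T_s$ expands intervals which it does not fold, there is some $i$ such that
$g\circ\Phi^i$ takes both signs on the part of $\Gamma_{00\dots}$ over
$[-1/2,1/2]$. The same is true of $\Gamma_\omega$ whenever $\omega$ begins with
$m_0$ zeros, for some~$m_0$. For these $\omega$, choose a point $z_\omega$ in this
part of $\Gamma_\omega$ with $g(\Phi^i(z_\omega))=0$.

Next, there is some $\kappa>0$ such that
\begin{equation}\label{arcs}
|g(\Gamma)|\le Cr^\kappa\qquad\text{for every arc $\Gamma\subset\Lambda$ of
length }r .
\end{equation}
Indeed, if $Y$ is an interval with $|T_s(Y)|<1$, then $Y$ and $T_s(Y)$ do not both
contain~$0$, so $|T_s^2(Y)|\ge(s^2/2)|Y|$. By uniform continuity of~$g$, the
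intervals $T_s^j(g(\Gamma))=g(\Phi^j(\Gamma))$ have length less than~$1$ for all
$j\le\log(c/r)/\log L$. Since $s^2/2>1$, this gives~\eqref{arcs}.

\step{The contradiction}
Fix a large integer~$D$. Then take $N$ very large, let $n$ satisfy~\eqref{good},
and put $m=Dn$. Consider $2^m$ sequences $\omega$ which begin with $m_0$ zeros and
are distinct in the next $m$ places. By the pigeonhole principle, three of the
points $z_\omega$ are within $C2^{-m/2}$ of one another. Call them $z_1,z_2,z_3$,
and their leaves $\Gamma_1,\Gamma_2,\Gamma_3$, with $\Gamma_2$ between the other
two.

Let $z$ be $\Phi^{n+i}(z_1)$ or $\Phi^{n+i}(z_3)$. Then
$g(\Phi^j(z))=\xi_{n+j}$ for $j\ge-n$. By~\eqref{good}, this is within
$e^{-n^2/2}$ of $g(\Phi^j(p))$ for $-kN\le j\le n^2/2-n$. As $N$ is large, the
orbit of $z$ stays in a small neighborhood of the orbit of~$p$ for $n^2/2-n$
iterates. By hyperbolicity, $z$ is within $e^{-cn^2}$ of $W^s_{\rm loc}(p)$.

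We can therefore join $\Phi^{n+i}(z_1)$ to $\Phi^{n+i}(z_3)$ by a path made of an
arc of $W^s_{\rm loc}(p)$ and two end segments of length at most $e^{-cn^2}$. Its
total length is at most $C(L^n2^{-m/2}+e^{-cn^2})$. The image of this path under
$\Phi^{-n-i}$ joins $z_1$ to $z_3$, and has length at most
\[
C\big(L^{2n}2^{-m/2}+L^ne^{-cn^2}\big)\le2^{-m/4}.
\]
It stays in the square $[-1,1]^2$ of the chart, and so meets $\Gamma_2$ at some
point~$z^*$. The images of the end segments have length at most
$CL^ne^{-cn^2}$, so by~\eqref{apart} they do not reach~$\Gamma_2$. Hence
$\Phi^{n+i}(z^*)\in W^s_{\rm loc}(p)$, which gives $T_s^n(y)=\bar p$ for
$y=g(\Phi^i(z^*))$.

On the other hand, the subarc of $\Gamma_2$ from $z_2$ to $z^*$ has length at most
$C2^{-m/4}$. By~\eqref{arcs}, $|y|\le C2^{-\kappa Dn/4}<3^{-n}$. This
contradicts~\eqref{good}.
\end{proof}

Theorem~\ref{noC1a} also covers diffeomorphisms of the plane or the disk with an
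attractor in the interior, since these can be modified far from the attractor so
as to extend to the sphere. A tent map of slope greater than $\sqrt2$ whose
turning point is not periodic is topologically conjugate to a map
$x\mapsto ax(1-x)$ of $[0,1]$ (see~\cite[Chapter~II]{dMvS}). So there are real
quadratic polynomials whose natural extensions are attractors of bi-Lipschitz disk
homeomorphisms, but not of any $C^{1+\alpha}$ surface diffeomorphism. In
particular, the quadratic family has no attracting realization by such
diffeomorphisms, whatever their dependence on the parameter.

\subsection{The standard family of circle maps}
For $0\le b\le b^*$ and $0\le\omega\le1$, the lifts
\[
f_{b,\omega}(x)=x+\omega+\frac b{2\pi}\sin2\pi x
\]
lie in a single space~$\cP_q$, and the circle maps which they induce are onto.
Theorem~\ref{main} gives a continuous family of uniformly bi-Lipschitz annulus
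homeomorphisms $\Phi_{b,\omega}$ with continuously varying attractors. In the
universal cover, each orbit in the attractor stays within $\epsilon$ of an orbit
of~$f_{b,\omega}$, and every orbit of $f_{b,\omega}$ arises in this way. So the
rotation set of $\Phi_{b,\omega}$ on its attractor is that of~$f_{b,\omega}$. The
realization of Arnol'd's family in~\cite[\S4.3]{BCH} can thus be carried out with
a uniform Lipschitz bound.

\begin{thebibliography}{99}

\bibitem{Assouad} P.~Assouad, Plongements lipschitziens dans $\R^n$,
\emph{Bull. Soc. Math. France} 111 (1983) 429--448.

\bibitem{Barge87} M.~Barge, Homoclinic intersections and indecomposability,
\emph{Proc. Amer. Math. Soc.} 101 (1987) 541--544.

\bibitem{Barge88} M.~Barge, A method for constructing attractors,
\emph{Ergodic Theory Dynam. Systems} 8 (1988) 331--349.

\bibitem{BM} M.~Barge and J.~Martin, The construction of global attractors,
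\emph{Proc. Amer. Math. Soc.} 110 (1990) 523--525.

\bibitem{BR} J.~Bobok and S.~Roth, The infimum of Lipschitz constants in the
conjugacy class of an interval map, arXiv:1612.06095.

\bibitem{BS} J.~Boro\'nski and S.~\v Stimac, Densely branching trees as models
for H\'enon-like and Lozi-like attractors, arXiv:2104.14780.

\bibitem{BCH} P.~Boyland, A.~de Carvalho and T.~Hall, Inverse limits as
attractors in parameterized families, \emph{Bull. Lond. Math. Soc.} 45 (2013)
1075--1085; arXiv:1205.5660.

\bibitem{BCH2} P.~Boyland, A.~de Carvalho and T.~Hall, Natural extensions of
unimodal maps: virtual sphere homeomorphisms and prime ends of basin boundaries,
arXiv:1704.06624.

\bibitem{Brown} M.~Brown, Some applications of an approximation theorem for
inverse limits, \emph{Proc. Amer. Math. Soc.} 11 (1960) 478--483.

\bibitem{Bruin} H.~Bruin, Planar embeddings of inverse limit spaces of unimodal
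maps, \emph{Topology Appl.} 96 (1999) 191--208.

\bibitem{CO} J.~\v Cin\v c and P.~Oprocha, Parametrized family of pseudo-arc
attractors: physical measures and prime end rotations, arXiv:2107.10347.

\bibitem{Holte} S.~Holte, Embedding inverse limits of nearly Markov interval maps
as attracting sets of planar diffeomorphisms, \emph{Colloq. Math.} 68 (1995)
291--296.

\bibitem{Katok} A.~Katok, Lyapunov exponents, entropy and periodic orbits for
diffeomorphisms, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 51 (1980)
137--173.

\bibitem{KH} A.~Katok and B.~Hasselblatt, \emph{Introduction to the modern theory
of dynamical systems}, with a supplement by A.~Katok and L.~Mendoza (Cambridge
University Press, 1995).

\bibitem{Kuiper} N.~H.~Kuiper, On $C^1$-isometric imbeddings I, II,
\emph{Indag. Math.} 17 (1955) 545--556, 683--689.

\bibitem{McShane} E.~J.~McShane, Extension of range of functions,
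\emph{Bull. Amer. Math. Soc.} 40 (1934) 837--842.

\bibitem{dMvS} W.~de Melo and S.~van Strien, \emph{One-dimensional dynamics}
(Springer, 1993).

\bibitem{MT} J.~Milnor and W.~Thurston, On iterated maps of the interval,
\emph{Dynamical systems}, Lecture Notes in Math. 1342 (Springer, 1988) 465--563.

\bibitem{Mis} M.~Misiurewicz, Embedding inverse limits of interval maps as
attractors, \emph{Fund. Math.} 125 (1985) 23--40.

\bibitem{Nash} J.~Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60
(1954) 383--396.

\bibitem{Sz} W.~Szczechla, Inverse limits of certain interval mappings as
attractors in two dimensions, \emph{Fund. Math.} 133 (1989) 1--23.

\end{thebibliography}

\end{document}
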